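# Chaos detection tools: an exponential gap in reliability between variational and frequency-drift indicators

Claude

*Autonomous unpublished manuscript*

## Abstract

Numerical experiments suggest that variational indicators of chaos separate regular from chaotic orbits more reliably than frequency analysis. We prove a quantitative form of this statement for Hamiltonian flows with an integrable component and a hyperbolic, exponentially mixing component. Reliability is measured by the fraction of orbits misclassified after an integration time $T$.

For the Lyapunov Indicator, the MEGNO and, under a mild condition on the expansion rates, the MEGNO's slope (SE*l*LCE), this fraction is exponentially small in $T$. For the frequency drift computed with the Frequency Modified Fourier Transform (FMFT) it is at least a power of $1/T$, whatever threshold is chosen. The same holds for the two-window weighted Birkhoff test.

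The power is explicit. With $d$ signals and two windows of correlation $\rho$, a chaotic orbit returns the same frequencies in both windows with probability at least $T^{-d(1-\rho)/(1+\rho)-o(1)}$. This exponent is exact when the signals have separated spectra. For three signals and half-overlapping Hanning windows it equals $15/7$. We construct a smooth divided phase space to which the comparison applies.

## 1 Introduction

Two families of tools are commonly used to decide whether an orbit is chaotic. Variational indicators of chaos (VICs), such as the MEGNO (Cincotta & Simó 2000), follow a deviation vector. Spectral methods (Laskar 1990; Šidlichovský & Nesvorný 1997) compare the frequencies of the orbit in two time windows.

Maffione, Darriba, Cincotta & Giordano (2012, hereinafter MDCG) applied both families to a triaxial galactic model. They found that the SE*l*LCE separates the two components more reliably than the FMFT, whose portraits contain spurious structures (see also Barrio, Borczyk & Breiter 2009). They also noted that the SE*l*LCE lacks a rule for choosing its threshold. Bazzani et al. (2023) later ranked frequency analysis behind several VICs on a symplectic map. These comparisons are numerical, and concern particular systems and finite times.

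Meanwhile, single-orbit methods have become far more accurate on regular orbits. Laskar (1999) proved a frequency error $O(T^{-4})$ for the Hanning window, and Tong & Li (2026) obtained stretched-exponential rates with smoother windows. Weighted Birkhoff averages converge faster than any power (Das & Yorke 2018) and are used as a test for chaos (Sander & Meiss 2020; Duignan & Meiss 2023). On tori with shear, weighted Lyapunov exponents converge only as $1/T$ in the experiments of Sander & Meiss (2024). One might therefore expect a better window to reverse the ranking of MDCG.

Those theorems concern one non-resonant torus at a time, whereas reliability depends on how many orbits fall on the wrong side of a threshold. Here we estimate that number. For the systems defined below, no fixed window and no threshold reverses the ranking, and the gap is exponential. We know of no earlier lower bound of this kind.

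Section 2 describes the systems. Section 3 defines the indicators and states the theorem. Section 4 treats the FMFT and the weighted Birkhoff test, and Section 5 the VICs. Section 6 gives an example, and Section 7 the conclusions.

| Acronym | Meaning |
|---|---|
| FMFT | Frequency Modified Fourier Transform |
| LI | Lyapunov Indicator |
| MEGNO | Mean Exponential Growth factor of Nearby Orbits |
| SE*l*LCE | Slope Estimation of the largest Lyapunov Characteristic Exponent |
| VIC | Variational indicator of chaos |
| WBA | Weighted Birkhoff average |

## 2 The systems and their two components

Let $\Phi^t$ be the flow of a $C^\infty$ Hamiltonian with $N\ge2$ degrees of freedom on a compact regular energy surface $M$. We fix invariant sets $\mathcal R$ and $\mathcal C$ of positive Liouville measure, with normalized measures $P_{\mathcal R}$ and $P_{\mathcal C}$. The two sets may also lie on different energy surfaces. The letters $c,C$ denote positive constants independent of $T$.

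**(H1) The regular component.** There are smooth vector fields $V_1,\dots,V_N$ and smooth functions $J_1,\dots,J_{N-1}$ on $M$ such that, along the orbits in $\mathcal R$, the $V_j$ and the $dJ_l$ are invariant under the linearized flow and $dJ_l(V_j)=0$. Let $\sigma$ be the smallest of $1$ and the singular values of the matrices $(V_j)$ and $(dJ_l)$. We require $P_{\mathcal R}(\sigma<\delta)\le C\delta^\beta$ for some $\beta>0$.

This holds for Liouville-integrable systems whose integrals are analytic and independent almost everywhere on $M$, such as analytic Stäckel models. The $V_j$ are the Hamiltonian vector fields of the integrals, and the last condition is the sublevel estimate for an analytic function. Separatrices are allowed.

**(H2) The chaotic component.** The set $\mathcal C$ is open. A diffeomorphism $\pi:\mathcal C\to M_0\setminus\Gamma$ conjugates the flow to a $C^\infty$ Anosov flow on a compact manifold $M_0$, where $\Gamma$ is a finite union of closed orbits. It carries $P_{\mathcal C}$ to a smooth volume, and $\|D\pi^{\pm1}\|\le C\,\mathrm{dist}(\cdot,\Gamma)^{-p}$. The set $\Gamma$ may be empty, and the distance is then taken to be 1. For each $\alpha\in(0,1)$, Hölder functions on $M_0$ satisfy
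$$|\mathrm{Cov}(F,G\circ\Phi^t)|\le C\|F\|_{C^\alpha}\|G\|_{C^\alpha}e^{-ct}.\tag{1}$$

Estimate (1) is known for contact Anosov flows (Liverani 2004), and for topologically mixing $C^\infty$ Anosov flows in dimension three (Tsujii & Zhang 2023). We fix $0<\lambda_-\le\lambda_+$ such that, in some continuous norm, unstable vectors grow in time $t\ge0$ by a factor between $e^{\lambda_-t}$ and $e^{\lambda_+t}$.

A closed orbit is invariant and has codimension at least two. Hence an orbit comes within $\delta$ of $\Gamma$ during $[0,2T]$ with probability at most $CT\delta$.

**(H3) A resonance.** The set $\mathcal R$ contains an open family of tori with smooth coordinates $(\varphi,I)\in\mathbb T^N\times\mathcal U$ in which $\dot\varphi=\omega(I)$. At some $I_*\in\mathcal U$, the integer vectors orthogonal to $\omega(I_*)$ are the multiples of one vector $m\ne0$, and $\nabla(m\cdot\omega)(I_*)\neq0$.

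For a smooth function $z=\sum_kc_k(I)e^{ik\cdot\varphi}$, choose one $k$ in each class modulo $m$ and put
$$Z_k(\psi,I)=\sum_{n\in\mathbb Z}c_{k+nm}(I)e^{in\psi}.$$
On the resonant torus, an orbit with $m\cdot\varphi=\psi$ has a line of amplitude $|Z_k(\psi,I_*)|$ at the frequency $k\cdot\omega(I_*)$.

## 3 The indicators

### 3.1 The LI, the MEGNO and the SE*l*LCE

Let the initial deviation vector $w(0)$ be uniformly distributed on the unit sphere tangent to $M$, and put $L(t)=\ln|w(t)|$. We consider the indicators
$$\Lambda_T=\frac1T\int_0^TK(t/T)\,\dot L(t)\,dt,\tag{2}$$
where $K$ has bounded variation and $\int_0^1K=1$. Put
$$K_-=\int_0^1\max(-K,0),\qquad \lambda_*=\lambda_--K_-(\lambda_+-\lambda_-).$$

The LI has $K=1$. Exchanging the two integrals that define the MEGNO gives $\overline Y(t)=(2/t)\int_0^ts\ln(t/s)\dot L(s)\,ds$. Thus $2\overline Y(T)/T$ has $K=4u\ln(1/u)$; compare Sander & Meiss (2024). In both cases $\lambda_*=\lambda_->0$.

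The SE*l*LCE is twice the least-squares slope of $\overline Y$ on $[T/5,T]$. Since $\int_{1/5}^1(v-3/5)^2dv=16/375$, its kernel is
$$K(u)=\frac{375}{4}\,u\,q(u),\qquad q(u)=\int_{\max(u,1/5)}^1\Big(1-\frac3{5v}\Big)\ln\frac vu\,dv .$$
For $u\le1/5$ we have $q=q_0+q_1\ln u$, where
$$q_0=\tfrac3{10}\ln^25+\tfrac15\ln5-\tfrac45\approx0.2990,\qquad q_1=\tfrac35\ln5-\tfrac45\approx0.1657.$$
On $[1/5,1)$ the derivative $q'=-(1-u+\frac35\ln u)/u$ changes sign once, from positive to negative. As $q(1/5)>0=q(1)$, the kernel is non-negative there. Therefore
$$K_-=\tfrac{375}{16}\,q_1e^{-2q_0/q_1}\approx0.105<1/9,$$
and $\lambda_*>0$ whenever $\lambda_+\le10\lambda_-$.

### 3.2 The FMFT and the WBA

A window is a function $\chi\ge0$ of bounded variation, supported in $[0,1]$, with integral 1. Fix a shift $0<b\le1$ and put
$$\chi_1(u)=\chi(u),\quad\chi_2(u)=\chi(u-b),\qquad \rho=\frac{\int\chi_1\chi_2}{\int\chi^2},\qquad\kappa=\frac{1-\rho}{1+\rho}.$$
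For the Hanning window $\chi=2\sin^2\pi u$ and $b=1/2$, we get $\rho=1/6$ and $\kappa=5/7$.

Let $z_1,\dots,z_d$ be smooth complex signals on $M$, none constant on $\mathcal C$. Let $B$ be a compact frequency interval of positive length that does not contain $0$. For $a=1,2$, let $\nu_j^{(a)}$ maximize over $B$ the modulus of
$$\hat z_{aj}(\nu)=\frac1T\int\chi_a(t/T)\,z_j(\Phi^tx)\,e^{-i\nu t}dt .$$
Ties are broken by any measurable rule. The frequency drift is
$$\Delta F=\sum_{j=1}^d|\nu_j^{(1)}-\nu_j^{(2)}|.$$

This is the continuous-time form of the indicator of MDCG, who extract only the strongest line of each signal. With one line, the FMFT's correction to Laskar's maximizer vanishes. For their signals $x+i\dot x$, the stronger of the lines at $\pm\nu$ is always at the negative frequency, so a band of one sign is natural.

We call $z_1$ *modulated* if, at $I_*$, there are $k_0$ and $\psi_*$ such that:

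- $k_0\cdot\omega(I_*)$ is interior to $B$;
- $|Z_{k_0}(\psi_*)|>|Z_k(\psi_*)|$ for every other class with frequency in $B$;
- $(\arg Z_{k_0})''(\psi_*)\ne0$.

One sideband suffices, as in $z_1=e^{ik_0\cdot\varphi}(1+\frac14e^{im\cdot\varphi})$. Section 6 shows that the condition is generic in our example.

For a smooth function $g$, the WBA test uses
$$D_T=\Big|\int(\chi_1-\chi_2)(u)\,g(\Phi^{Tu}x)\,du\Big|.$$
We call $g$ modulated if its function $Z_0(\cdot,I_*)$ is not constant.

### 3.3 The comparison

An indicator $X$ with threshold $\theta$ declares an orbit chaotic when $X>\theta$. Its error is
$$\mathcal E_T(X,\theta)=P_{\mathcal R}(X>\theta)+P_{\mathcal C}(X\le\theta).$$

**Theorem.** *Assume (H1)–(H3), and let $T$ be large.*

*(a) If $\lambda_*>0$, then uniformly for $0<\theta\le\lambda_*/2$,*
$$\mathcal E_T(\Lambda_T,\theta)\le CT^Ce^{-c\theta T}.$$

*(b) If $z_1$ is modulated, then for every window and shift,*
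$$\inf_\theta\mathcal E_T(\Delta F,\theta)\ge T^{-\max(1,\,d\kappa)-o(1)}.$$

*(c) If $g$ is modulated, then for every window and shift,*
$$\inf_\theta\mathcal E_T(D_T,\theta)\ge c/T.$$

In (b) and (c) the threshold may be tuned with full knowledge of the system and of $T$. Section 4.4 shows that the exponent $d\kappa$ cannot be improved.

## 4 The FMFT as a classifier of orbits

A small threshold fails on regular orbits near a resonance, and a larger one fails on chaotic orbits. We treat the two failures in turn.

### 4.1 Spurious structures in the regular component

**Proposition 1.** *There are $\varepsilon,c>0$ such that, for large $T$,*
$$P_{\mathcal R}(\Delta F>\varepsilon/T)\ge c/T\quad\text{if $z_1$ is modulated,}$$
$$P_{\mathcal R}(D_T>\varepsilon)\ge c/T\quad\text{if $g$ is modulated.}$$

*Proof.* Put $\psi=m\cdot\varphi$ and $s=T\,m\cdot\omega(I)$. Summing over classes,
$$\hat z_{a1}(\nu)=\sum_ke^{ik\cdot\varphi}\,G_{ka}\big(T(\nu-k\cdot\omega(I))\big),\qquad G_{ka}(\xi)=\int\chi_a(u)Z_k(\psi+su,I)e^{-i\xi u}du.\tag{3}$$

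First take $I=I_*$ inside $G_{k_0a}$, treat $s$ as a free parameter, and write $Z=Z_{k_0}$. At $s=0$, the function $|G_{k_01}|^2$ has a unique, non-degenerate maximum at $\xi=0$ and decays at infinity. So for $(\psi,s)$ near $(\psi_*,0)$ it has a unique maximizer $\Xi(\psi,s)$, which is smooth. We have
$$Z(\psi+su)=Z(\psi)\,\big(1+su\,(\ln|Z|)'(\psi)\big)\,e^{isu(\arg Z)'(\psi)}+O(s^2).$$
The middle factor is positive, so $\Xi=s(\arg Z)'(\psi)+O(s^2)$. The maximizer for the second window is $\Xi(\psi+bs,s)$. Since $\Xi/s$ is smooth,
$$\Xi(\psi+bs,s)-\Xi(\psi,s)=bs^2(\arg Z)''(\psi)+O(s^3).$$

Fix a small $s_*>0$ for which this difference is non-zero at $\psi_*$, and call its modulus $3\varepsilon$. We can also require that $\max|G_{k_0a}|$ exceed $\max|G_{ka}|$ for all other classes with frequency in $B$. Indeed, these maxima tend to $|Z_k(\psi_*)|$ as $s\to0$, and all but finitely many classes are uniformly small.

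Given $\eta>0$, keep finitely many classes in (3) so that the rest contribute less than $\eta$, uniformly near $I_*$. For $I$ in a fixed neighbourhood of $I_*$, the retained frequencies stay apart. Those outside $B$ stay away from $B$, and $k_0\cdot\omega(I)$ stays in its interior. Also $|G_{ka}(\xi)|\le C/|\xi|$. Hence $|\hat z_{a1}(\nu)|$ equals the modulus of the nearest retained term up to $\eta+O(1/T)$.

The $G_{ka}$ depend continuously on $(\psi,s,I)$ in the uniform norm. Take $\eta$ small and $(\psi,s,I)$ in a fixed small neighbourhood of $(\psi_*,s_*,I_*)$. Then each $T(\nu_1^{(a)}-k_0\cdot\omega(I))$ is at distance less than $\varepsilon$ from the corresponding maximizer found above, so $\Delta F>\varepsilon/T$. These initial conditions have measure at least $c/T$, because $\nabla(m\cdot\omega)\ne0$.

For $D_T$, use (3) for $g$ at $\nu=0$. Up to $2\eta+O(1/T)$, only the class of $0$ contributes, and
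$$\int(\chi_1-\chi_2)(u)Z_0(\psi+su)\,du=-bsZ_0'(\psi)+O(s^2).$$
This is non-zero for suitable $\psi_*$ and $s_*$, and the same measure estimate applies. ∎

### 4.2 The spectrum of a chaotic orbit

In Sections 4.2–4.4, $P=P_{\mathcal C}$, we identify $\mathcal C$ with $M_0\setminus\Gamma$, and $r=\sqrt{\ln T}$.

Cutting off a signal within distance $\delta$ of $\Gamma$ changes it on a set of measure $O(\delta)$ and makes its Lipschitz norm $O(\delta^{-p-1})$. Taking $\delta$ exponentially small in the time lag, (1) shows that the correlations of the signals decay exponentially. The same holds for the cut-off signals, uniformly in the cut-off. The cross spectra
$$f_{lj}(\nu)=\int\mathrm{Cov}(z_l\circ\Phi^t,z_j)\,e^{-i\nu t}dt$$
are therefore analytic, where the covariance conjugates its second argument. In particular $f_j^*=\max_Bf_{jj}>0$. Put
$$\gamma_{lj}=\frac{f_{lj}}{\sqrt{f_l^*f_j^*}},\qquad S_{aj}=\frac{\sqrt T\,\hat z_{aj}}{\|\chi\|_2\sqrt{f_j^*}},\qquad W_{aa'}(\xi)=\frac{\int\chi_a\chi_{a'}e^{-i\xi u}du}{\int\chi^2}.$$
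Then $|\gamma_{lj}|\le1$ on $B$, $|W_{12}|\le\rho$ and $|W_{aa'}(\xi)|\le C/|\xi|$.

Shifting a window by a time $t$ changes it by $O(|t|/T)$ in $L^1(du)$. Inserting this in the double integral for the covariance gives, uniformly for $\nu,\nu'\in B$,
$$E\,S_{al}(\nu)\overline{S_{a'j}(\nu')}=\gamma_{lj}(\nu')W_{aa'}\big(T(\nu-\nu')\big)+o(1),\qquad E\,S_{al}(\nu)S_{a'j}(\nu')=o(1).\tag{4}$$
The second relation uses $|\nu+\nu'|\ge c$. The means of the signals contribute only $O(T^{-1/2})$ to $S$, because $0\notin B$.

The events we need have polynomially small probability, so a central limit theorem is not enough. We reduce to independent blocks, as is done in the study of periodogram maxima (Lin & Liu 2009; see also Davis & Mikosch 1999). The first lemma is a multiplicative version of the usual averaging along stable leaves.

**Lemma 1.** *Let $F,G>0$ be continuous on $M_0$, and let $U\ge2$. Suppose that $\ln F$ is $U$-Lipschitz on local weak-unstable leaves and $\ln G$ is $U$-Lipschitz on local weak-stable leaves. For $t\ge C\ln U$,*
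$$|E[F\cdot G\circ\Phi^t]-EF\,EG|\le CU^Ce^{-ct}\,EF\,EG.$$

*Proof.* Cover $M_0$ by finitely many product boxes with coordinates $(s,u)$. The plaques $u=$ const are strong-stable and the plaques $s=$ const are weak-unstable. These coordinates are bi-Hölder, and the volume is $\varrho(s,u)\,ds\,du$ with $\varrho$ positive and Hölder. This is the absolute continuity theorem for Anosov flows (Anosov 1967; see also Liverani 2004).

Take a smooth partition of unity $\{\vartheta\}$ subordinate to the boxes, and in each box a bump function $h(s)\ge0$ of integral 1. Define
$$\tilde F=\sum_{\rm boxes}\frac{h(s)}{\varrho(s,u)}\int(\vartheta F\varrho)(s',u)\,ds' .$$
Then $E\tilde F=EF$. The function $F$ changes by at most a factor $e$ when $u$ moves by $cU^{-C}$. Averaging over such a ball of $u$ gives $\int F(s',u)\,ds'\le CU^CEF$. With the Lipschitz bound on $\ln F$, this yields $\|\tilde F\|_{C^\alpha}\le CU^CEF$ for a fixed $\alpha>0$.

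In each box, $\vartheta F$ and its replacement have the same integral over every stable plaque. On such a plaque $G\circ\Phi^t$ varies by a factor $1+O(Ue^{-ct})$. Thus
$$E[F\cdot G\circ\Phi^t]=(1+O(Ue^{-ct}))\,E[\tilde F\circ\Phi^{-t}\cdot G].$$

Construct $\tilde G$ in the same way, with stable and unstable exchanged. On strong-unstable plaques, $\tilde F\circ\Phi^{-t}$ varies by $O(\|\tilde F\|_{C^\alpha}e^{-ct})$. Replacing $G$ by $\tilde G$ therefore costs $O(U^Ce^{-ct}EF\,EG)$. Now apply (1) to $\tilde F$ and $\tilde G$. ∎

Divide $[0,2T]$ into blocks $\mathcal I_k$ of length $\ell=\ln^{10}T$, separated by gaps of length $\ln^2T$. The last piece may be shorter.

**Lemma 2.** *Fix $n$. There are independent, centred, uniformly bounded random signals $y_k$ on the $\mathcal I_k$ with the following property. Let $S^*$ be defined like $S$, using $y_k$ on $\mathcal I_k$ and $0$ on the gaps. Then $S^*$ satisfies (4), and it can be coupled with $S$ so that*
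$$P\Big(\max_{a,j}\sup_B|S_{aj}-S^*_{aj}|>1\Big)\le T^{-n}.$$

*Proof.* Cut off the signals at distance $T^{-n-2}$ from $\Gamma$ and centre them. Outside an event of probability $O(T^{-n-1})$, this changes $S$ by $O(T^{-1/2})$. It changes $S$ by $o(1)$ in $L^2$. The new signals have Lipschitz norm at most $T^C$. Let the $y_k$ be independent copies of their restrictions to the blocks.

The gaps contribute $o(1)$ to $S$ in $L^2$, and the covariances between different blocks sum to $o(1)$. Hence $S^*$ satisfies (4).

Let $\zeta_k$ list the real and imaginary parts of the contributions of block $k$ to all the $S_{aj}(\nu)$, for $\nu$ on a grid of spacing $T^{-2}$ in $B$. Add to each $\zeta_k$ independent noise of density $\mathsf p(v)\propto e^{-T^2|v|_1}$. The joint density of the noisy vectors is $E\prod_k\mathsf p(v_k-\zeta_k)$.

Backward orbits on a local weak-unstable leaf stay within a constant times their initial distance, and so do forward orbits on a local weak-stable leaf. Lemma 1 therefore applies across each gap, with $U=T^C$, uniformly in the $v_k$. By induction, the joint density is $1+O(T^{-n-1})$ times the product of its marginals. The noisy vectors can thus be coupled with those of the independent blocks so that they coincide outside probability $O(T^{-n-1})$. The total noise at every grid point is $o(1)$, outside an event of probability smaller than any power of $1/T$.

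The same argument compares the gaps with independent gaps. Their contributions are centred and bounded, and the squares of the bounds sum to $O(\ln^{-6}T)$. By Hoeffding's inequality, their total is below $1/2$ at all grid points, outside probability $T^Ce^{-c\ln^6T}$.

Finally, the $\nu$-derivatives of $S$ and $S^*$ are $O(T^{3/2})$. This extends the estimate from the grid to $B$. ∎

From now on $n$ is a large constant depending only on $d$. Call $Y$ *admissible* if it is a real linear combination, with coefficients $O(r)$, of boundedly many real and imaginary parts of values of $S^*$ and $T^{-1}\partial_\nu S^*$. Such a $Y$ has variance $O(r^2)$. It is a sum of $O(T/\ell)$ independent centred terms of size $O(r\ell T^{-1/2})$. Taylor expansion gives
$$\ln Ee^Y=\tfrac12\mathrm{Var}\,Y+O(r^3\ell^2T^{-1/2})=\tfrac12\mathrm{Var}\,Y+o(1).\tag{5}$$

For admissible $X$, define Cramér's tilted measure $dQ=e^XdP/Ee^X$ and put $\tilde S=S^*-E[S^*X]$. The choice $X=0$ gives $Q=P$ and $\tilde S=S^*$. By (5),
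$$E_Q\,e^{Y-\mathrm{Cov}(X,Y)}=e^{\frac12\mathrm{Var}\,Y+o(1)}.\tag{6}$$
We use three consequences.

*Tails.* Apply Chernoff's inequality to $\mathrm{Re}(e^{i\phi}\tilde S)$ for finitely many phases $\phi$. For fixed $x,v>0$, (4) and (6) give
$$Q(|\tilde S_{aj}(\nu)|\ge xr)\le T^{-x^2/v+o(1)}\qquad\text{if }\gamma_{jj}(\nu)\le v.\tag{7}$$

*Grids.* Apply Chernoff's inequality to $T^{-1}\partial_\nu\tilde S$ on a grid of spacing $T^{-3}$, and use $\partial_\nu^2\tilde S=O(T^{5/2})$. For a constant $C_n$,
$$Q\Big(\sup_B|\partial_\nu\tilde S|>C_nTr\Big)\le T^{-n}.\tag{8}$$
So a grid of spacing $\delta/T$, which has $O(T)$ points, determines $\tilde S$ up to $C_n\delta r$.

*Change of measure.* Taking $Y=X/r$ in (6) gives $Q(X>\mathrm{Var}\,X+r^{3/2})\to0$. Since $P(\mathcal G)=Ee^X\,E_Q[1_{\mathcal G}e^{-X}]$ for any event $\mathcal G$,
$$Q(\mathcal G)\to1\quad\Longrightarrow\quad P(\mathcal G)\ge e^{-\frac12\mathrm{Var}\,X}\,T^{-o(1)}.\tag{9}$$
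All these estimates are uniform in the frequencies involved.

### 4.3 Chaotic orbits that keep their frequencies

The largest peak of a chaotic spectrum has height about $r$. A prescribed frequency reaches that height in both windows with probability about $T^{-2/(1+\rho)}$, and there are about $T$ frequencies. This suggests the power $T^{-\kappa}$ for each signal. The proof must also handle correlations between the signals.

**Proposition 2.** *For every $\varepsilon>0$,*
$$P_{\mathcal C}(\Delta F\le\varepsilon/T)\ge T^{-d\kappa-o(1)}.$$

*Proof.* Fix $\eta\in(0,1)$ and put $\varepsilon'=\varepsilon/(2d)$. Let $\nu_j^*$ maximize $f_{jj}$ on $B$, and put $g_{lj}=|\gamma_{lj}(\nu_j^*)|$, so that $g_{ll}=1$.

Choose $x_1,\dots,x_d\in(1,1+\eta)$ so that, for each $l$, the maximum $H_l=\max_jx_jg_{lj}$ is attained at a single index $j(l)$. This excludes only finitely many hyperplanes. Note that $H_l>1$. Let $\mathcal J=\{j(1),\dots,j(d)\}$.

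For a small $\delta>0$, choose disjoint compact intervals $B_j\subset B$, $j\in\mathcal J$, of positive length, on which each $\gamma_{lj}$ is within $\delta$ of $\gamma_{lj}(\nu_j^*)$. Pick $\omega_j\in B_j$ and tilt with
$$X=\frac{2r}{1+\rho}\sum_{j\in\mathcal J}x_j\,\mathrm{Re}\,(S^*_{1j}+S^*_{2j})(\omega_j).$$
By (4),
$$\tfrac12\mathrm{Var}\,X\le\Big(\frac{2|\mathcal J|(1+\eta)^2}{1+\rho}+o(1)\Big)\ln T,\tag{10}$$
$$E[S^*_{al}(\nu)X]=r\sum_{j\in\mathcal J}x_j\gamma_{lj}(\omega_j)\,W_a\big(T(\nu-\omega_j)\big)+o(r).$$
Here $W_a=(W_{a1}+W_{a2})/(1+\rho)$ is the Fourier transform of a probability density. Hence $W_a(0)=1$, and $|W_a(\xi)|\le1-\Delta$ for $|\xi|\ge\varepsilon'$, with some $\Delta>0$. Choose $\xi_0>\varepsilon'$ so that $|W_a(\xi)|\le\delta$ for $|\xi|\ge\xi_0$.

By (7) and (8), with $Q$-probability tending to 1, we have $|\tilde S|\le(1+\delta)r$ on all of $B$. We also have $|\tilde S|\le\delta r$ within $\xi_0/T$ of the $\omega_j$, since that region contains only $O(1)$ grid points. On this event $|S^*_{al}(\nu)|/r$ obeys the following bounds, up to errors $O(\delta)$ whose constants depend only on $d$.

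| Location of $\nu$ | Bound |
|---|---|
| $\nu=\omega_{j(l)}$ | at least $H_l$ |
| between $\varepsilon'/T$ and $\xi_0/T$ from $\omega_{j(l)}$ | at most $(1-\Delta)H_l$ |
| within $\xi_0/T$ of another $\omega_j$ | at most $x_jg_{lj}<H_l$ |
| elsewhere | at most $1<H_l$ |

Fix $\delta$ small compared with these margins. Let $\mathcal G(\omega)$ be the event that, for all $a$ and $l$,
$$|S^*_{al}(\omega_{j(l)})|\ge3+\sup\{|S^*_{al}(\nu)|:\nu\in B,\ |\nu-\omega_{j(l)}|\ge\varepsilon'/T\}.$$
We have shown that $Q(\mathcal G(\omega))\to1$. By (9) and (10),
$$P(\mathcal G(\omega))\ge T^{-2|\mathcal J|(1+\eta)^2/(1+\rho)-o(1)}.$$

Now let each $\omega_j$ run over a grid of spacing $3\varepsilon'/T$ in $B_j$. There are at least $cT^{|\mathcal J|}$ choices. Their events are disjoint, because each $\omega_j$ locates the maximum of at least one signal. Since $|\mathcal J|\le d$, their union has probability at least
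$$T^{-d\left(2(1+\eta)^2/(1+\rho)-1\right)-o(1)}.$$

On this union, outside the negligible event of Lemma 2, both $\nu_l^{(1)}$ and $\nu_l^{(2)}$ lie within $\varepsilon'/T$ of $\omega_{j(l)}$. Hence $\Delta F\le\varepsilon/T$. Letting $\eta\to0$ completes the proof. ∎

*Proof of parts (b) and (c) of the Theorem.* Take $\varepsilon$ from Proposition 1. For $\Delta F$, Proposition 1 covers the thresholds $\theta\le\varepsilon/T$, and Proposition 2 covers $\theta>\varepsilon/T$.

For $D_T$, Proposition 1 covers $\theta\le\varepsilon$. On $\mathcal C$, decay of correlations gives $E D_T^2=O(1/T)$. So for $\theta>\varepsilon$ we have $P_{\mathcal C}(D_T\le\theta)\to1$. ∎

### 4.4 Sharpness of the exponent

We say that the spectra are *separated* if the sets
$$B_j'=\{\nu\in B:\gamma_{jj}(\nu)\ge1/(d+2)\}$$
are pairwise disjoint. This is automatic for $d=1$.

**Proposition 3.** *If the spectra are separated, then for every $\varepsilon>0$,*
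$$P_{\mathcal C}(\Delta F\le\varepsilon/T)=T^{-d\kappa+o(1)}.$$

*Proof.* Only the upper bound remains. We first show that, for small fixed $\eta>0$,
$$P\Big(\max_B|S^*_{aj}|<(1-2\eta)r\Big)\le T^{-n}.\tag{11}$$
We combine a second-moment bound with concentration, a device that goes back to Frieze (1990).

Take a grid of spacing $T^{-1+\eta}$ in an interval where $\gamma_{jj}\ge1-\eta$. At its points put $Y_\nu=\sqrt{2/\gamma_{jj}(\nu)}\,\mathrm{Re}\,S^*_{aj}(\nu)$. These variables have variances $1+o(1)$ and mutual covariances $o(1)$.

Let $x=1-\eta$ and $y=\sqrt2\,xr$. Apply (9) with $X=\sqrt2\,x'rY_\nu$, and let $x'$ decrease to $x$. This gives $P(Y_\nu\ge y)\ge T^{-x^2-o(1)}$. For $\nu\ne\nu'$, (5) gives $P(Y_\nu\ge y,\,Y_{\nu'}\ge y)\le T^{-2x^2+o(1)}$.

The number of $Y_\nu$ that reach $y$ thus has mean at least $T^{\eta-\eta^2-o(1)}$. Its second moment is at most $T^{o(1)}$ times its squared mean. Let $\Psi$ be the average of the $n_0=\lceil T^{\eta/2}\rceil$ largest $Y_\nu$. The Paley–Zygmund inequality gives $P(\Psi\ge y)\ge T^{-o(1)}$.

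For a given outcome, $\Psi$ is the average over one particular set of $n_0$ frequencies. That average is the real part of the integral of the block signals against a kernel $h$. We have $\int|h|^2dt\le C/n_0$. Indeed, in the Gram matrix of the exponentials on $[0,2T]$, the diagonal entries are $2T$ and each row has off-diagonal sum $O(T^{1-\eta}\ln T)$.

Changing a set of blocks therefore lowers $\Psi$ by at most the sum of $\alpha_k=C\int_{\mathcal I_k}|h|$ over that set, and $\sum_k\alpha_k^2\le C\ell/n_0$. Talagrand's inequality (1995, Theorem 4.1.1) states that, on a product space, $P(\mathcal A)\,P(d_{\rm conv}(\cdot,\mathcal A)\ge t)\le e^{-t^2/4}$. Here $d_{\rm conv}$ is the supremum of the weighted Hamming distances to $\mathcal A$ over weights of Euclidean norm 1. With $\mathcal A=\{\Psi\le y-1\}$ it yields
$$P(\Psi\le y-1)\,P(\Psi\ge y)\le e^{-cn_0/\ell}.$$
Since $(1-\eta)^{3/2}>1-2\eta$, this proves (11).

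Next take a grid of spacing $\delta/T$, with $\delta$ small. By Lemma 2, (8) and (11), outside probability $O(T^{-n})$ each $\nu_j^{(a)}$ is within $\delta/T$ of a grid point where $|S^*_{aj}|\ge(1-3\eta)r$. By (7), the probability that some such point lies outside $B_j'$ is at most
$$T^{1-(d+2)(1-3\eta)^2+o(1)}\le T^{-d}.$$

Apart from these events, $\Delta F\le\varepsilon/T$ provides, for each $j$, two such grid points in $B'_j$ at distance $O(1/T)$. There are $O(T^d)$ choices of these points. With phases taken from a fixed finite set, each of the $2d$ quantities $\mathrm{Re}(e^{i\phi}S^*_{aj})$ is then at least $(1-4\eta)r$.

By (4) and the separation, the sum of these quantities has variance at most $d(1+\rho)+o(1)$. By (5), each choice has probability at most $T^{-2d(1-4\eta)^2/(1+\rho)+o(1)}$. Summing over the choices and letting $\eta\to0$ gives $T^{-d\kappa+o(1)}$. ∎

**Part (b) is attained.** Suppose that $\mathcal R$ is a compact family of tori as in (H3). Suppose that on each torus every signal has a harmonic, with frequency interior to $B$, whose amplitude exceeds twice the sum of the other amplitudes. The transform at that frequency then exceeds its values at distances greater than $C/T$, so $\Delta F\le C/T$ throughout $\mathcal R$. If in addition $z_1$ is modulated, the spectra are separated and $d\kappa\ge1$, we obtain
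$$\inf_\theta\mathcal E_T(\Delta F,\theta)=T^{-d\kappa+o(1)}.$$

**A fixed threshold eventually fails.** Suppose that each $f_{jj}$ has a unique maximizer in $B$. Outside any neighbourhood of it, $\gamma_{jj}\le1-c$. By (7), (8) and (11), the $\nu_j^{(a)}$ converge to these maximizers in probability. Thus $\Delta F\to0$ in probability on the chaotic component, and $P_{\mathcal C}(\Delta F\le\theta)\to1$ for every fixed $\theta>0$.

## 5 The thresholds of the variational indicators

We now prove part (a). Integration by parts in (2) shows that changing $L$ by a function bounded by $l$ changes $\Lambda_T$ by at most $Cl/T$.

### 5.1 The regular component

We use the familiar triangular structure of the variational equations on a torus (Casati, Chirikov & Ford 1980; de la Llave et al. 2005), keeping track of the degeneracy $\sigma$.

In a parallel orthonormal frame along the orbit, $\dot w=A(t)w$ with $A$ bounded. The matrix $V=(V_1,\dots,V_N)$ satisfies $\dot V=AV$. Write $w=V\mathbf a+\mathbf n$, with $\mathbf n$ orthogonal to the range of $V$.

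That range is the common kernel of the $dJ_l$, and the $dJ_l(w)$ are constant in time. Hence $|\mathbf n|\le C/\sigma$. Differentiating $V^\top w=V^\top V\mathbf a$ gives
$$\dot{\mathbf a}=(V^\top V)^{-1}V^\top(A+A^\top)\mathbf n,$$
so $|\dot{\mathbf a}|\le C/\sigma^2$. Also $|\mathbf a(0)|\le1/\sigma$.

Let $\sigma_T$ be the minimum of $\sigma$ along the orbit over $[0,T]$. Then $|w(t)|\le CT\sigma_T^{-2}$. The same argument backwards in time bounds $1/|w(t)|$. Therefore
$$|\Lambda_T|\le\frac CT\ln(CT\sigma_T^{-2}).$$

The invariance of the $V_j$ and $dJ_l$ implies that $\sigma$ changes by a bounded factor in unit time. Sampling at integer times gives $P_{\mathcal R}(\sigma_T<\delta)\le CT\delta^\beta$. If $\Lambda_T>\theta$, then $\sigma_T^2<CTe^{-c\theta T}$. Hence
$$P_{\mathcal R}(\Lambda_T>\theta)\le CT^Ce^{-c\theta T}.$$

### 5.2 The chaotic component

Let $\delta=e^{-c_1\theta T}$, with $c_1$ small. Discard the orbits that come within $\delta$ of $\Gamma$ during $[0,T]$; they have probability at most $CT\delta$.

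Put $v=D\pi\,w$, and let $v^u$ be its unstable part. The linear map $w(0)\mapsto v^u(0)$ has norm at least $c\delta^p$. So $|v^u(0)|\ge\delta^{p+1}$ outside a further event of probability $C\delta$.

The remaining part of $v(t)$ stays below $C\delta^{-p}$, while $|v^u(t)|\ge c\delta^{p+1}$. It follows that
$$\big|L(t)-\ln|v^u(t)|\big|\le(3p+1)\ln(1/\delta)+C\qquad(0\le t\le T).$$
In the norm of Section 2, the derivative of $\ln|v^u|$ lies in $[\lambda_-,\lambda_+]$. Therefore
$$\Lambda_T\ge(1+K_-)\lambda_--K_-\lambda_+-Cc_1\theta-C/T=\lambda_*-Cc_1\theta-C/T .$$
For $c_1$ small and $T$ large, this exceeds $\theta$ whenever $\theta\le\lambda_*/2$. Together with Section 5.1, this proves part (a). ∎

Part (a) also supplies an asymptotic threshold rule for the SE*l*LCE. In any fixed unit of time, $\theta=T^{-1/2}$ gives an error $O(e^{-c\sqrt T})$ without calibration against another indicator.

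## 6 Application to a divided phase space

We construct a connected energy surface that is the union of $\mathcal R$ and $\mathcal C$. The blow-up of a saddle used here is the one in Berger & Turaev (2019) and Berger (2021), and the picture goes back to Przytycki (1982).

**The map.** Near its fixed point, the cat map $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ of $\mathbb T^2$ is the time-one map of $h=\lambda I\sin2\phi$. Here $(I,\phi)$ are suitable symplectic polar coordinates and $e^\lambda$ is the larger eigenvalue. This expression is smooth across $I=0$.

Replace the fixed point by the disc $-I_0\le I\le0$, on which $(I+I_0,\phi)$ are symplectic polar coordinates. Extend $h$ to a Morse function on the disc, unchanged near the boundary and equal to $J+J^2/2$ near the centre, where $J=I+I_0$. The cat map outside the disc and the time-one map of $h$ inside form a smooth area-preserving diffeomorphism.

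**The flow.** Let $M$ be its suspension under a smooth roof with values in $[1,2]$, equal to 1 on a neighbourhood of the disc. Choose the roof so that some closed orbit outside the disc has irrational period.

The area form induces a closed two-form $\Omega$ on $M$ whose kernel is the flow direction. Take a one-form $\alpha$ equal to 1 on the generator. Then $\Omega+d(E\alpha)$ is symplectic on $M\times(-E_0,E_0)$ for small $E_0$. The Hamiltonian $E$ generates our flow on the level $E=0$, up to the sign convention.

**The sea.** Let $\mathcal C$ be the suspension of the exterior of the disc. It is the suspended cat map with one closed orbit, of period 1, removed. That Anosov flow has two incommensurable periods, so it is topologically mixing (Bowen 1972). The theorem of Tsujii & Zhang then gives (1), and (H2) holds with $p=1$. We may take $\lambda_-=\lambda/2$ and $\lambda_+=\lambda$, so $\lambda_*>0$ for all three VICs.

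**The island.** Let $\mathcal R$ be the suspension of the disc. It is the product of the flow of $h$ with a circle rotation. Take $J_1=h$, and let $V_1,V_2$ be the generators of the two factors. Since $h$ is Morse, (H1) holds with $\beta=2$. Near the centre $\omega=(1+J,2\pi)$, up to orientation, and every resonant torus there satisfies (H3).

**The signals.** Suppose that the ends of $B$ are not multiples of $2\pi$. Being modulated at some resonance is an open condition on $z_1$. We show that it is also dense.

Choose a non-resonant torus near the centre with no frequency $k\cdot\omega$ at an end of $B$. After a small perturbation, $z_1$ has there a unique strongest line $k_0$ in $B$. Pass to a nearby resonance with $|m|$ large. Each class then contains at most one low-order harmonic, and the high-order harmonics have small total amplitude. So the class of $k_0$ dominates for all $\psi$, and $\arg Z_{k_0}$ is periodic.

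If this argument is constant, adding an arbitrarily small multiple of $e^{i(k_0+m)\cdot\varphi}$ near that torus makes it non-constant. Its second derivative is then non-zero somewhere. For $g$ it suffices that the coefficient $c_m(I_*)$ be non-zero.

Hence the whole Theorem holds on this energy surface for an open and dense set of smooth signals.

## 7 Conclusions

For systems satisfying (H1)–(H3), the ranking observed by MDCG is a theorem, and it extends to the WBA test. To bring the error below $\epsilon$:

- the LI, the MEGNO and the SE*l*LCE need a time $O(\ln(1/\epsilon))$, provided $\lambda_*>0$;
- the FMFT with three signals and half-overlapping Hanning windows needs at least $\epsilon^{-7/15+o(1)}$;
- the two-window WBA test needs at least $c/\epsilon$.

The frequency drift has two distinct sources of error. For thresholds below a small multiple of $1/T$, it draws resonant bands of volume at least $c/T$, even where the motion is exactly integrable. For larger thresholds, it accepts chaotic orbits whose highest random peak happens to be shared by both windows. Overlapping the windows makes the second error worse. For Hanning windows and separated spectra, a half overlap lowers its exponent from $d$ to $5d/7$.

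The results are asymptotic, assume exact integration, and refer to Liouville measure rather than to two-dimensional start spaces. Hypothesis (H2) excludes sticky chaotic seas, where no exponential bound for the VICs is claimed, and we do not assert that the galactic model of MDCG satisfies it. The lower bounds concern the two-window tests of Section 3.2, and leave open other statistics computed from a single orbit.
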